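\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cX}{\mathcal X}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathsf s}

\begin{document}
\title{Rough continuity equations at the optimal regularity of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuity and transport equations with transport noise $\xi\,\dd\bZ$, where $\bZ$ is a geometric $p$-rough path and $p\in(1,\infty)$ is arbitrary. We construct a multiscale change of variables which replaces the noise by an ordinary drift with $p-1$ derivatives fewer than $\xi$. As a result, the DiPerna--Lions--Ambrosio theory of locally bounded $BV$ drifts, including regular Lagrangian flows, holds whenever $\xi$ is bounded, divergence free and has more than $p$ derivatives in $L^1$. A Besov endpoint with exactly $p$ derivatives is also covered. For $\xi\in\Lip^p$ we solve a class of nonlinear continuity equations and obtain Yudovich's theorem. The exponent $p$ is optimal: for every $\gamma<p$, uniqueness of bounded solutions can fail with $\xi\in C^\gamma_b$, both for the linear equation without drift and for the $2$D Euler equations.
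\end{abstract}
\maketitle

\section{Introduction}

In models of fluids with transport noise \cite{Holm}, particles are carried by a large scale velocity $b$ and by rapidly fluctuating multiples of given vector fields $\xi=(\xi_1,\dots,\xi_m)$. When the fluctuations are described by a rough path $\bZ$, trajectories solve the rough differential equation (RDE)
\begin{equation}\label{RDE}
\dd X_t=b_t(X_t)\,\dd t+\xi(X_t)\,\dd\bZ_t
\end{equation}
on $\R^d$, while densities and passive scalars solve
\begin{gather}
\dd\rho+\nabla\cdot(b\rho)\,\dd t+\nabla\cdot(\xi\rho)\,\dd\bZ=0,\label{CE}\\
\dd f+b\cdot\nabla f\,\dd t+\xi\cdot\nabla f\,\dd\bZ=0.\label{TE}
\end{gather}
Galeati, Leahy and Nilssen \cite{GLN} established the DiPerna--Lions theory for \eqref{CE}--\eqref{TE}, and Yudovich's theorem for the corresponding Euler equations. They assume that $\bZ$ has finite $p$-variation with $p\in[2,3)$, that $b\in L^1_tW^{1,1}_\loc$, and that $\xi\in C^3_b$ is divergence free. Nilssen and Vean \cite{NV} recently treated \eqref{TE} for all $p$, with $b\in L^1_t(L^\infty\cap W^{1,1}_\loc)$ and noise in $W^{\lfloor p\rfloor+1,\infty}$. In both works only the drift is allowed to be weakly differentiable.

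This paper determines how many derivatives of $\xi$ are needed, and shows that for linear equations they need only be integrable. For every $p\in(1,\infty)$ we prove:
\begin{itemize}
\item well-posedness of \eqref{CE}--\eqref{TE} for $BV$ drifts and Sobolev, possibly discontinuous, fields $\xi$;
\item existence and uniqueness of a regular Lagrangian flow for \eqref{RDE};
\item well-posedness of nonlinear continuity equations, including $2$D Euler, for $\xi\in\Lip^p$;
\item failure of uniqueness when $\xi$ has fewer than $p$ derivatives.
\end{itemize}

\subsection{Main results and discussion}

Throughout, $p\in(1,\infty)$, $N=\lfloor p\rfloor$, and $\bZ$ is a weakly geometric $p$-rough path on $[0,T]$. The space $\Lip^p$ is $C^p_b$ if $p\notin\mathbb N$ and $W^{p,\infty}$ if $p\in\mathbb N$. For $q\in[1,\infty]$, Definition \ref{def:X} introduces a class $\cX^p_q$ of bounded fields which contains
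\[
L^\infty\cap W^{\gamma,q}\quad\text{and}\quad C^\gamma_b\quad(\gamma>p),\qquad\text{as well as}\quad B^0_{\infty,1}\cap B^p_{q,1}.
\]
Solutions are defined by Davie-type expansions, see Section \ref{sec:sol}.

\begin{theorem}\label{thm:linear}
Let
\begin{equation}\label{hypb}
b\in L^1_tBV_\loc,\qquad\nabla\cdot b\in L^1_tL^\infty_x,\qquad\frac{b}{1+|x|}\in L^1_tL^1_x+L^1_tL^\infty_x,
\end{equation}
and assume one of the following:
\begin{itemize}
\item[(A)] $\nabla\cdot\xi=0$, and $\xi\in\cX^p_q$, $b\in L^1_tL^{(qN)'}_\loc$ for some $q\in[1,\infty]$;
\item[(B)] $\xi\in B^p_{\infty,1}$, with arbitrary divergence, and $b\in L^1_tL^\infty_x$ (we then set $q=\infty$).
\end{itemize}
Then:
\begin{itemize}
\item[i)] The RDE \eqref{RDE} has a unique regular Lagrangian flow $X$.
\item[ii)] For every $\rho_0\in L^1\cap L^\infty$, \eqref{CE} has a unique solution bounded in $L^1\cap L^\infty$. It is given by $\rho_t=(X_t)_\sharp\rho_0$ and belongs to $C([0,T];L^\ell)$ for $1\le\ell<\infty$.
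\item[iii)] In case (A) the same holds for \eqref{TE}, with $f_t\circ X_t=f_0$. Moreover $\rho f$ solves \eqref{CE}, $\langle\rho_t,f_t\rangle$ is constant, and $F(f)$ solves \eqref{TE} for all $F\in C^1$.
\item[iv)] If $\bZ^n\to\bZ$ in $p$-variation, the corresponding solutions $\rho^n_t$ converge weakly-$*$ to $\rho_t$. If $\bZ^n$ is the lift of a Lipschitz path, $\rho^n$ is the distributional solution with velocity $b+\xi\dot Z^n$.
\end{itemize}
\end{theorem}

The condition on $b$ in (A) follows from \eqref{hypb} whenever $qN\ge d$. Thus the case $q=\infty$ contains \cite[Theorem 1.2]{GLN}. At the other extreme $q=1$, the hypothesis $\xi\in L^\infty\cap W^{\gamma,1}$, $\gamma>p$, approaches that of DiPerna and Lions \cite{DL} as $p\to1$. For $d=2$ and $p\ge2$, a divergence free $\xi\in B^p_{1,1}$ and \eqref{hypb} are enough. In $\R^3$, the discontinuous field $\chi(|x|)|x|^{-1}(-x_2,x_1,0)$, with $\chi$ a cutoff, is admissible for all $p<3$. Part i) provides the rough Lagrangian flows asked for in \cite{GLN,NV}.

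Next we take $b=K\circledast\rho$, where $(K_t\circledast g)(x)=\int K_t(x,y)g(y)\,\dd y$. A \emph{modulus} is a continuous, concave, increasing function $h$ with $h(0)=0$. It is \emph{Osgood} if $\int_0^1\dd\delta/h(\delta)=\infty$. We put $h_0(\delta)=\delta\log(e+1/\delta)$ and consider kernels such that
\begin{equation}\label{hypK}
\begin{gathered}
\int|K_t(x,y)||g(y)|\,\dd y\le C_K\|g\|_{L^1\cap L^\infty},\qquad\|\nabla\cdot(K_t\circledast g)\|_{L^\infty}\le C_K\|g\|_{L^1},\\
\int\big(|K_t(x,y)-K_t(x',y)|+|K_t(y,x)-K_t(y,x')|\big)|g(y)|\,\dd y\le C_K\,h(|x-x'|)\|g\|_{L^1\cap L^\infty}.
\end{gathered}
\end{equation}
The Biot--Savart kernel satisfies \eqref{hypK} with $h=h_0$, see \cite[Section 5]{GLN}.

\begin{theorem}\label{thm:nonlinear}
Let $h$ be a modulus. Assume that $\xi\in B^p_{\infty,1}$ and $h$ is Osgood, or that $\xi\in\Lip^p$ and $h+h_0$ is Osgood.
\begin{itemize}
\item[i)] If $|b_t|\le g_t$ and $|b_t(x)-b_t(y)|\le g_th(|x-y|)$ with $g\in L^1(0,T)$, then \eqref{RDE} has a unique solution from every point, and the solutions form a flow of homeomorphisms.
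\item[ii)] If $\nabla\cdot\xi=0$ and \eqref{hypK} holds, then for every $\rho_0\in L^1\cap L^\infty$ equation \eqref{CE} with $b=K\circledast\rho$ has a unique solution bounded in $L^1\cap L^\infty$. It is the pushforward of $\rho_0$ by the flow of \eqref{RDE}.
\end{itemize}
In particular, for divergence free $\xi\in\Lip^p$, the $2$D Euler equations
\begin{equation}\label{Euler}
\dd\omega+u\cdot\nabla\omega\,\dd t+\xi\cdot\nabla\omega\,\dd\bZ=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
have a unique solution bounded in $L^1\cap L^\infty$ for every $\omega_0\in L^1\cap L^\infty$. All $L^\ell$ norms are conserved. On bounded subsets of $L^1\cap L^\infty$, the map $\omega_0\mapsto\omega_t$ is weakly and strongly continuous in $L^2$.
\end{theorem}

This covers fractional Brownian motion with Hurst parameter $H>1/4$ and $\xi\in C^\gamma_b$, $\gamma>1/H$. Neither theorem holds with fewer derivatives.

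\begin{theorem}\label{thm:sharp}
Let $p>1$ and $\gamma<p$. There exist divergence free fields $\xi_1,\dots,\xi_4\in C^\gamma_b(\R^2;\R^2)$ and a geometric $p$-rough path $\bZ$ on some interval $[0,T]$ with the following property. Each of the equations \eqref{CE} with $b=0$ and \eqref{Euler} has two distinct solutions, bounded in $L^1\cap L^\infty$, with the same compactly supported initial datum.
\end{theorem}

The positive results come from a normal form, Theorem \ref{thm:normal}. It provides diffeomorphisms $\Theta_t$ and a field $\beta$ such that $Y_t=\Theta_t(X_t)$ solves an ODE with velocity $\beta+\Theta_*b$. The usual choice of $\Theta$ is the inverse of the flow of the noise. That map is no smoother than $\xi$, so it does not preserve the regularity of $b$ in our setting. We instead remove the frequency $2^k$ of the noise only on time intervals of length about $2^{-kp}$, and return to the identity at the end of each interval. Then $\Theta$ has one derivative \emph{more} than $\xi$, and the cost of returning is the drift $\beta$.

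\subsection{Relations to the existing literature}

Our notion of solution is that of unbounded rough drivers \cite{BG}, as used in \cite{GLN,NV}. Those papers prove uniqueness by doubling variables. Equations without drift were solved for all $p$ in \cite{BDFT}, with smoother coefficients. Yudovich's theorem \cite{Yud} on the torus, for $p\in[2,3)$, is due to Roveri and Triggiano \cite{RT}. For Brownian noise, Sobolev coefficients can be handled by It\^o calculus, see for example \cite{FLT}.

For RDEs without drift and $p<3$, Davie \cite{Davie} proved uniqueness for $\xi\in\Lip^p$ and showed that a trajectory can branch when $\xi$ is less regular. For uniqueness with general $p$ see \cite[Chapter 10]{FV}. Branching of one trajectory does not contradict uniqueness of bounded densities, so Theorem \ref{thm:sharp} needs a different example. Ours reproduces, by means of small loops, the instantaneous mixing of Aizenman \cite{Aiz} and Depauw \cite{Dep}.

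Removing the noise by its flow goes back to Doss and Sussmann \cite{Doss,Suss}; see \cite{RS} for rough paths. Splitting a flow into a mean flow and a near-identity fluctuation is the idea of averaging and of Lagrangian mean theory \cite{AM}. We have not seen the multiscale version used here. After the reduction we rely on the theorems of Ambrosio \cite{Amb} and Ambrosio--Bernard \cite{AB}, and on the Lagrangian estimate of \cite{MP} in the form given in \cite{GLN}.

\subsection{Future perspectives}

With exactly $p$ derivatives in $L^1$ and $d>p$, our endpoint result uses $\xi\in B^0_{\infty,1}$. We do not know whether boundedness suffices there. The path in Theorem \ref{thm:sharp} is built for the purpose, and typical random paths may behave better. We do not treat non-geometric paths, which \cite{GLN} allows for RDEs. Nor do we treat noise that is not of product form, or \eqref{TE} with $\nabla\cdot\xi\neq0$, which \cite{NV} allows.

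\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains definitions and the results we quote. Section \ref{sec:normal} proves the normal form. Sections \ref{sec:lin}, \ref{sec:nonlin} and \ref{sec:sharp} prove Theorems \ref{thm:linear}, \ref{thm:nonlinear} and \ref{thm:sharp}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Function spaces}

For a diffeomorphism $F$ and a vector field $v$ we write $F_*v=(DF\,v)\circ F^{-1}$. For $\ell\in[1,\infty]$ we use the following norm on $L^\ell+L^\infty$:
\[
\|g\|_\ell=\sup\{\|g\|_{L^\ell(A)}:\Leb(A)\le1\}.
\]
It increases with $\ell$, controls $L^\ell$ norms on balls, and satisfies H\"older's inequality. Also $\|g*\chi\|_\ell\le\|g\|_\ell\|\chi\|_{L^1}$, and $\|g\circ F\|_\ell\lesssim\|g\|_\ell$ for bi-Lipschitz $F$. If in addition $|F-\id|\le\eps$, then
\begin{equation}\label{shift}
\|g\circ F-g\|_\ell\lesssim\eps\|Dg\|_\ell.
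\end{equation}
Indeed, the mollification $g_\eps$ satisfies $\|g-g_\eps\|_\ell\lesssim\eps\|Dg\|_\ell$, and $|g_\eps(F(x))-g_\eps(x)|$ is at most $C\eps$ times the mean of $|Dg|$ on $B_{2\eps}(x)$.

Let $\xi=\sum_{k\ge0}\zeta_k$ be an inhomogeneous Littlewood--Paley decomposition, and $\xi^k=\sum_{j<k}\zeta_j$, so that $\xi^0=0$. Set $M_k=|\zeta_k|*2^{kd}(1+2^k|\cdot|)^{-d-1}$. Since $\zeta_k$ is reproduced by a Schwartz kernel at scale $2^{-k}$,
\begin{equation}\label{Mk}
|D^n\zeta_k(y)|+2^{kn}M_k(y)\lesssim_n2^{kn}M_k(x)\quad\text{if }|x-y|\lesssim2^{-k},\qquad\|M_k\|_\ell\lesssim\|\zeta_k\|_\ell.
\end{equation}

\begin{definition}\label{def:X}
A bounded field $\xi$ belongs to $\cX^s_q$ if there are numbers $a_k\in(0,1]$ with
\[
\sum_ka_k\|\zeta_k\|_\infty<\infty,\qquad\sum_ka_k^{1-p}2^{ks}\|\zeta_k\|_q<\infty.
\]
\end{definition}

The choice $a_k=1$ covers $B^0_{\infty,1}\cap B^s_{q,1}$ and $C^\gamma_b$, and $a_k=(1+k)^{-2}$ covers $L^\infty\cap W^{\gamma,q}$, where $\gamma>s$. The normal form holds under the following condition. It is satisfied if $\xi\in\cX^p_q$, and, with $q=\infty$ and $a_k=1$, if $\xi\in\Lip^p$.

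\begin{assumption}\label{ass}
Either $\xi\in\cX^N_q$, or $q=\infty$, $N\ge2$ and $\xi\in W^{N,\infty}$. In the second case we set $a_k=1$.
\end{assumption}

We write $q_n=qN/n$, $q_0=\infty$, and $\mu_{n,k}=2^{kn}\|\zeta_k\|_{q_n}$.

\begin{lemma}\label{lem:xi}
Under Assumption \ref{ass}:
\begin{itemize}
\item[a)] $\sum_ka_k\|\zeta_k\|_\infty<\infty$ and $\|\zeta_k\|_q\lesssim a_k^{p-1}2^{-kN}$;
\item[b)] $(\mu_{n,k})_k$ is bounded for $1\le n\le N$, and summable if moreover $n<N$ or $n=1$;
\item[c)] $\|D^n\xi^k\|_{q_n}+\|D^n\xi\|_{q_n}\lesssim1$ for $n\le N$, and $\|D^n(\xi-\xi^k)\|_{q_{n+l}}\lesssim2^{-kl}$ for $l\ge1$, $n+l\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\xi\in W^{N,\infty}$, use $\|\zeta_k\|_\infty\lesssim2^{-kN}$ and $\|D^n\xi^k\|_\infty\lesssim\|D^n\xi\|_\infty$. If $\xi\in\cX^N_q$, a) is immediate, and interpolation gives
\[
\mu_{n,k}\le\big(a_k^{1-p}2^{kN}\|\zeta_k\|_q\big)^{n/N}\big(a_k\|\zeta_k\|_\infty\big)^{1-n/N}a_k^{pn/N-1}.
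\]
The last factor is at most $1$, so this is summable for $1\le n\le N$. Then c) follows by summing \eqref{Mk}, and from $\|\xi^k\|_\infty\lesssim\|\xi\|_\infty$.
\end{proof}

\subsection{Rough paths and solutions}\label{sec:sol}

We follow \cite{FV} for rough paths. A \emph{control} is a continuous superadditive function $w(s,t)\ge0$ vanishing on the diagonal. For a word $I=i_1\dots i_n$, let $\bZ^I_{st}$ be the corresponding iterated integral, and let $V_I=V_{i_1}\cdots V_{i_n}$ with $V_i=\xi_i\cdot\nabla$. Including the empty word, set
\[
\Gamma_{st}\varphi=\sum_{|I|\le N}\bZ^I_{st}V_I\varphi,\qquad[\varphi]=\sum_{n=0}^N\|D^{n+1}\varphi\|_{q_n}.
\]
By the Leibniz rule, for $|I|=n\ge1$ the function $V_I\varphi$ is a sum of terms
\begin{equation}\label{Leibniz}
D^{n_1}\xi\cdots D^{n_n}\xi\;D^{n_0+1}\varphi,\qquad n_0+\dots+n_n=n-1.
\end{equation}
By the Gagliardo--Nirenberg inequality, $\Gamma_{st}\varphi$ is locally integrable if $\xi\in L^\infty\cap W^{N-1,1}_\loc$. For $c\in L^1_tL^\infty_x$ we consider
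\begin{equation}\label{gen}
\dd\rho+\nabla\cdot(b\rho)\,\dd t+\nabla\cdot(\xi\rho)\,\dd\bZ=c\rho\,\dd t.
\end{equation}
This is \eqref{CE} if $c=0$. It is \eqref{TE} if $c=\nabla\cdot b$ and $\nabla\cdot\xi=0$.

\begin{definition}\label{def:sol}
A bounded measurable function $\rho$ solves \eqref{gen} if for every $R$ there are a control $w$ and $\theta>1$ such that, for all $s\le t$ and $\varphi\in C^\infty_c(B_R)$,
\begin{equation}\label{davie}
\Big|\langle\rho_t,\varphi\rangle-\langle\rho_s,\Gamma_{st}\varphi\rangle-\int_s^t\langle\rho_r,b_r\cdot\nabla\varphi+c_r\varphi\rangle\,\dd r\Big|\le w(s,t)^\theta[\varphi].
\end{equation}
\end{definition}

Solutions are weakly-$*$ continuous in time. The exponent $q$ in $[\varphi]$ is the one in the hypothesis on $\xi$, and $q=\infty$ in Theorem \ref{thm:nonlinear}. For $N=2$, $q=\infty$ and $\theta=3/p$ we recover the definition of \cite{GLN}. We prove uniqueness allowing any $\theta>1$, and existence with $\theta=(N+1)/p$.

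\begin{definition}
For a continuous path $X$ with $b_r(X_r)\in L^1(0,T)$, let
\[
X^\natural_{st}=X_t-(\Gamma_{st}\id)(X_s)-\int_s^tb_r(X_r)\,\dd r.
\]
When $q=\infty$, the path solves \eqref{RDE} if $|X^\natural_{st}|\le w(s,t)^\theta$ for some control $w$ and $\theta>1$.

A \emph{regular Lagrangian flow} is a measurable map $X_t(x)$, continuous in $t$ for a.e.\ $x$, such that $X_0=\id$, $(X_t)_\sharp\Leb\le C\Leb$, and the following holds. For every $R$ there are a control $w$ and $\theta>1$ with $\|X^\natural_{st}\|_{L^1(G_R)}\le w(s,t)^\theta$, where $G_R=\{x:\sup_t|X_t(x)|\le R\}$.
\end{definition}

\begin{remark}\label{rem:time}
Let $\sigma(t)$ be the multiple of $t+\|\bZ\|^p_{p\text{-}\mathrm{var};[0,t]}$ with $\sigma(T)=1$. Its inverse $t(\sigma)$ is Lipschitz. Passing to the time $\sigma$ multiplies $b$, $c$ and $K$ by the bounded function $t'(\sigma)$, and preserves all our definitions and hypotheses. We may therefore assume that $T=1$ and $|\bZ^I_{st}|\lesssim|t-s|^{|I|/p}$. We extend $\bZ$ as a constant path after time $1$.
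\end{remark}

\subsection{Classical results}

We use the following four facts.

\smallskip
(F1) \cite[Proposition 11.11]{FV}. An RDE without drift, whose fields are smooth with bounded derivatives, has a flow of smooth diffeomorphisms $\Psi$. The $C^n_b$ norms of $\Psi^{\pm1}-\id$ are bounded in terms of the $p$-variation of the path and a $C^{n'}_b$ norm of the fields, where $n'=n'(n,p)$.

\smallskip
(F2) \cite[Chapters 5, 8 and 10]{FV}. Let $\bZ$ be $1/p$-H\"older. On each interval $[u,v]$ of a partition, replace $\bZ$ by a geodesic. This is a Lipschitz path of length $\lesssim|v-u|^{1/p}$ whose iterated integrals up to order $N$ are $\bZ_{uv}$. The resulting paths are uniformly $1/p$-H\"older as rough paths, and for smooth fields their flows converge to $\Psi$ as the mesh tends to zero. In particular, $\Psi$ preserves $\Leb$ if the fields are divergence free.

\smallskip
(F3) \cite{Amb}, see also \cite{AC}. A field $B$ satisfying \eqref{hypb} has a unique regular Lagrangian flow $Y$, in the usual sense. For data in $L^1\cap L^\infty$, its continuity and transport equations have unique weakly-$*$ continuous solutions bounded in $L^1\cap L^\infty$. They satisfy $\rho_t=(Y_t)_\sharp\rho_0$ and $f_t\circ Y_t=f_0$, and belong to $C_tL^\ell$ for $\ell<\infty$. The solution $f$ is renormalized, and
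\begin{equation}\label{compress}
(Y_t)_\sharp\Leb\le\exp\big(\|\nabla\cdot B\|_{L^1_tL^\infty_x}\big)\Leb.
\end{equation}

\smallskip
(F4) \cite[Theorem 1]{AB}. Let $|B_t|\le g_t$ and $|B_t(x)-B_t(y)|\le g_th(|x-y|)$, with $g\in L^1$ and $h$ Osgood. Then $B$ has unique integral curves, which form a flow of homeomorphisms $Y$. The only weakly continuous solution of the continuity equation with datum $\rho_0$ and bounded total variation is $(Y_t)_\sharp\rho_0$. By mollification, \eqref{compress} holds here too.

\section{A normal form for the noise}\label{sec:normal}

In this section Assumption \ref{ass} and the normalization of Remark \ref{rem:time} are in force. Implicit constants depend on $\bZ$ only through its H\"older norm, and never on $k$ or on time.

\begin{theorem}\label{thm:normal}
There are $C^1$ diffeomorphisms $\Theta_t$ of $\R^d$ and a vector field $\beta$, determined by $\xi$, $(a_k)$ and $\bZ$, with the following properties.
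\begin{itemize}
\item[a)] $\Theta_0=\id$. The maps $\Theta-\id$, $D\Theta$ and $(D\Theta)^{-1}$ are bounded and uniformly continuous in $(t,x)$, and $\|\beta_t\|_q\lesssim1$. If $q=\infty$, then $\|D^2\Theta_t\|_\infty\lesssim1$. If $\nabla\cdot\xi=0$, then $\Theta_t$ preserves $\Leb$ and $\nabla\cdot\beta_t=0$.
\item[b)] If $\xi\in\cX^p_q$, then $\|D\beta_t\|_q\lesssim1$. If $\xi\in\Lip^p$, then $|\beta_t(x)-\beta_t(y)|\lesssim h_0(|x-y|)$.
\end{itemize}
Moreover, let $b\in L^1_tL^{q_1'}_\loc$ and $B_t=\beta_t+(\Theta_t)_*b_t$.
\begin{itemize}
\item[c)] On any closed subinterval of $[0,1]$, a bounded function $\rho$ solves \eqref{gen} if and only if $\tilde\rho_t=(\Theta_t)_\sharp\rho_t$ is a weakly-$*$ continuous distributional solution of
\begin{equation}\label{classical}
\partial_t\tilde\rho+\nabla\cdot(B\tilde\rho)=(c\circ\Theta^{-1})\tilde\rho.
\end{equation}
In that case \eqref{davie} holds with $\theta=(N+1)/p$ and
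\[
w(s,t)=C\int_s^t\big(1+\|b_r\|_{L^{q_1'}(B_{R+C})}+\|c_r\|_\infty\big)\,\dd r,
\]
where $C$ also depends on $R$, $\|\rho\|_\infty$ and the norms of $b$ and $c$.
\item[d)] $X$ is a regular Lagrangian flow of \eqref{RDE} if and only if $Y_t=\Theta_t(X_t)$ is one of $B$. If $q=\infty$, a path $X$ solves \eqref{RDE} if and only if $Y$ is an integral curve of $B$.
\end{itemize}
\end{theorem}

\subsection{Flows at a single scale}

For $\lambda\in[0,1]$, let $\Psi^{k,\lambda}_{st}$ be the flow from time $s$ to time $t$ of $\dd y=(\xi^k+\lambda\zeta_k)(y)\,\dd\bZ$. For $t<s$ it is the inverse of $\Psi^{k,\lambda}_{ts}$. Put $\Psi^k=\Psi^{k,0}$, so that $\Psi^{k,1}=\Psi^{k+1}$ and $\Psi^0=\id$.

\begin{lemma}\label{lem:scale}
If $|t-s|\le\tau\le2^{-kp}$, then for all $n\ge0$
\begin{equation}\label{scale}
\|D^n(\Psi^{k,\lambda}_{st}-\id)\|_\infty\lesssim_n2^{k(n-1)},\qquad|D^n\partial_\lambda\Psi^{k,\lambda}_{st}|\lesssim_n\tau^{1/p}2^{kn}M_k.
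\end{equation}
Moreover $\|D\Psi^k_{st}-I\|_{q_1}\lesssim2^{-k}$.
\end{lemma}

\begin{proof}
Dilate space by $2^k$ and $\bZ$ by $\tau^{-1/p}$, and put $\kappa=2^k\tau^{1/p}\le1$. The path now has bounded $p$-variation. The fields become $\eta=\kappa(\xi^k+\lambda\zeta_k)(2^{-k}\cdot)$, which are bounded in every $C^n_b$ by Bernstein's inequality. So (F1) gives the first estimate.

The derivative in $\lambda$ is the derivative at $\nu=0$ of the flow of $\eta+\nu\zeta$, where $\zeta=\kappa\zeta_k(2^{-k}\cdot)$. These flows move points by at most some constant $L$. To compute near $2^kx$, we may therefore replace $\zeta$ by $\chi\zeta$, where $\chi$ is a cutoff equal to $1$ on $B_{L+1}(2^kx)$. By \eqref{Mk}, $A:=\|\chi\zeta\|_{C^{n'}_b}\lesssim\kappa M_k(x)$, with $n'=n'(n+1,p)$. We may assume $A>0$. Apply (F1) to the fields
\[
\big(\eta(y)+A^{-1}\sin(\nu)\chi(y)\zeta(y),\,0\big)\quad\text{on }\R^{d+1}\ni(y,\nu).
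\]
At $\nu=0$, this bounds the derivative $D^n\partial_\lambda$ of the rescaled flow by $CA$. Scaling back gives the second estimate.

Finally, the second estimate at levels $j<k$ with $\tau=2^{-kp}$ gives $\|D\Psi^{j+1}_{st}-D\Psi^j_{st}\|_{q_1}\lesssim2^{-k}\mu_{1,j}$, which we sum over $j$.
\end{proof}

\begin{lemma}\label{lem:euler}
If $0\le t-s\le2^{-kp}$ and $\varphi$ is smooth, then $\|\varphi\circ\Psi^k_{st}-\Gamma_{st}\varphi\|_q\lesssim2^{-k(N+1)}[\varphi]$.
\end{lemma}

\begin{proof}
Let $\eps=2^{-k}$, and define $V^k_I$ and $\Gamma^k$ using $\xi^k$. By \eqref{Leibniz}, Lemma \ref{lem:xi} c) and H\"older's inequality,
\[
\|V^k_I\varphi\|_q\lesssim[\varphi]\quad(|I|=N+1),\qquad\|V^k_I\varphi-V_I\varphi\|_q\lesssim\eps^{N+1-|I|}[\varphi]\quad(1\le|I|\le N).
\]
The second bound lets us replace $\Gamma$ by $\Gamma^k$.

Let $z$ be a Lipschitz path of length $L\lesssim\eps$ with iterated integrals $S^I(z)$, and let $\Phi^z$ be the flow of $\xi^k$ along $z$. Since $\|D\xi^k\|_\infty\lesssim\eps^{-1}$, this flow is uniformly bi-Lipschitz at all intermediate times. The remainder in Taylor's formula is an $(N+1)$-fold integral of the functions $V^k_I\varphi$, $|I|=N+1$, composed with the flow. Hence
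\begin{equation}\label{taylor}
\Big\|\varphi\circ\Phi^z-\sum_{|I|\le N}S^I(z)V^k_I\varphi\Big\|_q\lesssim L^{N+1}[\varphi].
\end{equation}

Let $z^n$ be the geodesic approximation of $\bZ$ on the partition of $[s,t]$ into $2^n$ equal intervals. On each of these, $z^n$ and $z^{n+1}$ have the same iterated integrals up to order $N$, and length $\lesssim\eps2^{-n/p}$. By \eqref{taylor} with $\varphi=\id$, their flows over that interval differ by $O((\eps2^{-n/p})^{N+1})$ in $\|\cdot\|_q$. By (F2) and the first part of the proof of Lemma \ref{lem:scale}, the flows along $z^n$ between any two times are bi-Lipschitz, uniformly in $n$. Exchanging one interval at a time, we get
\[
\|\Phi^{z^{n+1}}-\Phi^{z^n}\|_q\lesssim2^{n(1-(N+1)/p)}\eps^{N+1}.
\]
This is summable because $N+1>p$, so $\|\Psi^k_{st}-\Phi^{z^0}\|_q\lesssim\eps^{N+1}$. We conclude using $\|D\varphi\|_\infty\le[\varphi]$ and \eqref{taylor} for $z^0$.
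\end{proof}

\subsection{Construction of the change of variables}

Let $\tau_k=(a_k2^{-k})^p$. For $t\in[t_-,t_+]=[i\tau_k,(i+1)\tau_k]$, $i=0,1,\dots$, set $\lambda(t)=(t-t_-)/\tau_k$ and
\[
G^\lambda_t=\Psi^k_{t_+t}\circ\Psi^{k,\lambda}_{t_-t_+}\circ\Psi^{k+1}_{tt_-},\qquad H^k_t=G_t^{\lambda(t)},\qquad\alpha^k_t=\tau_k^{-1}(\partial_\lambda G^\lambda_t)\circ(G_t^\lambda)^{-1}\Big|_{\lambda=\lambda(t)}.
\]
We have $H^k_{t_-}=H^k_{t_+}=\id$, so $t\mapsto H^k_t-\id$ is continuous with values in every $C^n_b$. Moreover
\begin{equation}\label{H}
|D^n(H^k_t-\id)|+|D^n((H^k_t)^{-1}-\id)|+\tau_k|D^n\alpha^k_t|\lesssim_na_k2^{k(n-1)}M_k.
\end{equation}
For $\alpha^k$ this follows from \eqref{scale}, \eqref{Mk} and the chain rule. For $H^k$ and its inverse, argue in the same way with the derivative in $\nu\in[0,1]$ of $\Psi^k_{t_+t}\circ\Psi^{k,\nu\lambda(t)}_{t_-t_+}\circ\Psi^{k,\nu}_{tt_-}$. This family joins $\id$ to $H^k_t$. Now define
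\[
\Theta^k_t=H^0_t\circ\dots\circ H^{k-1}_t,\qquad\beta^k_t=\sum_{j<k}(\Theta^j_t)_*\alpha^j_t,
\]
with $\Theta^0=\id$ and $\beta^0=0$. Each $\beta^k$ is piecewise continuous in time with values in $C^1_b$.

\begin{lemma}\label{lem:conj}
For every $s$, the map $U^k_t=\Theta^k_t\circ\Psi^k_{st}$ is continuous and piecewise $C^1$ in $t$, and $\partial_tU^k_t=\beta^k_t\circ U^k_t$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. By the flow property, for $t\in[t_-,t_+]$ we have
\[
U^{k+1}_t=U^k_t\circ C_t,\qquad C_t=\Psi^k_{t_+s}\circ\Psi^{k,\lambda(t)}_{t_-t_+}\circ\Psi^{k+1}_{st_-}.
\]
The map $C_t$ depends on $t$ only through $\lambda(t)$, hence smoothly. Differentiating the identity $\Psi^k_{st}\circ C_{t'}=G_t^{\lambda(t')}\circ\Psi^{k+1}_{st}$ in $t'$ at $t'=t$ gives
\[
D\Psi^k_{st}(C_t)\,\partial_tC_t=\alpha^k_t\circ H^k_t\circ\Psi^{k+1}_{st}.
\]
By induction and the ordinary chain rule, $\partial_tU^{k+1}_t=\big(\beta^k_t+(\Theta^k_t)_*\alpha^k_t\big)\circ U^{k+1}_t$.
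\end{proof}

\begin{lemma}\label{lem:limit}
As $j\to\infty$, the maps $H^k_t\circ\dots\circ H^j_t$ converge in $C^1$, uniformly in $(t,x)$, to uniformly bi-Lipschitz diffeomorphisms $T^k_t$. Put $\Theta=T^0=\Theta^k\circ T^k$. Then
\begin{gather}
\|T^k_t-\id\|_\infty+\|DT^k_t-I\|_{q_1}\lesssim2^{-k},\qquad\|T^k_t-\id\|_q\lesssim2^{-k(N+1)},\label{tail}\\
\|D^2\Theta^k_t\|_{q_1}\lesssim1,\qquad[\psi\circ\Theta^k_t]\lesssim_\psi1+k\quad\text{for }\psi\in C^\infty_c.\label{high}
\end{gather}
The fields $\beta^k$ converge to a field $\beta$, and for $n=0,1$
\begin{equation}\label{beta}
\|D^n(\beta^{k+1}_t-\beta^k_t)\|_q\lesssim a_k^{1-p}2^{k(p-1+n)}\|\zeta_k\|_q,\qquad\|\beta_t-\beta^k_t\|_q\lesssim2^{-k(N+1-p)}.
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$. By \eqref{H}, $\|D(H^k)^{\pm1}-I\|_\infty\le e_k:=Ca_k\|\zeta_k\|_\infty$, and $\sum e_k<\infty$. Hence all compositions of consecutive $H^j$ are uniformly bi-Lipschitz. Since $\|D^2H^j\|_\infty\lesssim2^j$, it follows that $\|D^2\Theta^k\|_\infty\lesssim2^k$. Together with $\|H^k-\id\|_\infty\lesssim2^{-k}e_k$, this gives
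\[
\|\Theta^{k+1}-\Theta^k\|_{C^1_b}=\|\Theta^k\circ H^k-\Theta^k\|_{C^1_b}\lesssim e_k.
\]
So $\Theta^k$ converges, and the same argument defines $T^k$. To get \eqref{tail}, sum $T^j-T^{j+1}=(H^j-\id)\circ T^{j+1}$ and its derivative over $j\ge k$, using \eqref{H} and Lemma \ref{lem:xi}.

For \eqref{high}, let $A_{n,j}=\|D^{n+1}(H^j\circ\dots\circ H^{k-1})\|_{q_n}$ for $j\le k$. Then $A_{0,j}\lesssim1$, and $A_{n,k}=0$ for $n\ge1$. By \eqref{H}, $\|D^{l+1}H^j\|_{q_l}\lesssim\mu_{l,j}$. The Fa\`a di Bruno formula and H\"older's inequality give, for $1\le n\le N$,
\[
A_{n,j}\le(1+e_j)A_{n,j+1}+C\sum_{l=1}^n\mu_{l,j}\sum_{n_0+\dots+n_l=n-l}\ \prod_{i=0}^lA_{n_i,j+1}.
\]
By induction on $n$ and Lemma \ref{lem:xi} b), we get $A_{n,j}\lesssim1$ if $n<N$ or $n=1$, and $A_{N,j}\lesssim1+k$. One more application of the formula bounds $[\psi\circ\Theta^k]$.

Finally, $|D(\Theta^k_*\alpha^k)|\lesssim(|D\alpha^k|+2^k|\alpha^k|)\circ(\Theta^k)^{-1}$. Thus \eqref{H} gives the first bound in \eqref{beta}, and Lemma \ref{lem:xi} a) gives the second.
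\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}, a) and b)]
The regularity in a) follows from Lemma \ref{lem:limit}. If $\nabla\cdot\xi=0$, every $G^\lambda_t$ preserves $\Leb$. Then so does $\Theta^k_t$, and $\alpha^k_t$ and $\beta^k_t$ are divergence free. These properties pass to the limit. If $\xi\in\cX^p_q$, sum \eqref{beta} with $n=1$. If $\xi\in\Lip^p$, \eqref{beta} gives $|\beta_t(x)-\beta_t(y)|\lesssim\sum_k\min(2^{-k},|x-y|)\lesssim h_0(|x-y|)$.
\end{proof}

\subsection{Equivalence of the equations}

\begin{proof}[Proof of Theorem \ref{thm:normal}, c) and d)]
All maps below move points by a bounded amount, so all test functions are supported in a fixed ball.

\emph{Step 1: from \eqref{classical} to \eqref{gen}.} Given $s<t$, choose $k$ with $2^{-(k+1)p}<t-s\le2^{-kp}$, and let $\eps=2^{-k}$. For $r\in[s,t]$ put
\[
P_r=\Psi^k_{rt}\circ(\Theta^k_r)^{-1},\qquad F_r=P_r\circ\Theta_r=\Psi^k_{rt}\circ T^k_r.
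\]
By Lemma \ref{lem:conj}, $P_r^{-1}$ moves with velocity $\beta^k_r$, so $\partial_rP_r+DP_r\,\beta^k_r=0$. Testing \eqref{classical} with $\varphi\circ P_r$ gives
\begin{align*}
\langle\rho_t,\varphi\circ T^k_t\rangle-\langle\rho_s,\varphi\circ\Psi^k_{st}\circ T^k_s\rangle
={}&\int_s^t\langle\tilde\rho_r,(\beta_r-\beta^k_r)\cdot\nabla(\varphi\circ P_r)\rangle\,\dd r\\
&+\int_s^t\langle\rho_r,b_r\cdot\nabla(\varphi\circ F_r)+c_r\,\varphi\circ F_r\rangle\,\dd r.
\end{align*}
By \eqref{tail} and Lemma \ref{lem:euler}, the left side equals $\langle\rho_t,\varphi\rangle-\langle\rho_s,\Gamma_{st}\varphi\rangle+O(\eps^{N+1}[\varphi])$. By \eqref{beta}, the first integral is $O(\eps^{N+1}[\varphi])$. By Lemma \ref{lem:scale} and \eqref{tail}, $\|F_r-\id\|_\infty+\|DF_r-I\|_{q_1}\lesssim\eps$. Hence \eqref{shift} gives
\[
\|\varphi\circ F_r-\varphi\|_\infty+\|\nabla(\varphi\circ F_r)-\nabla\varphi\|_{q_1}\lesssim\eps[\varphi].
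\]
The left side of \eqref{davie} is therefore at most
\[
C[\varphi]\Big((t-s)^{(N+1)/p}+(t-s)^{1/p}\int_s^t\big(\|b_r\|_{L^{q_1'}(B_{R+C})}+\|c_r\|_\infty\big)\,\dd r\Big).
\]
Since $1+1/p\ge(N+1)/p$, this is the stated bound.

\emph{Step 2: an expansion of $\Theta$.} Let $\psi\in C^\infty_c$ or $\psi=\id$, and let $0\le t-s\le2^{-kp}$. We claim that
\begin{equation}\label{expand}
\Big\|\psi\circ\Theta^k_t\circ\Psi^k_{st}-\psi\circ\Theta_s-\int_s^t(\beta_r\cdot\nabla\psi)\circ\Theta_r\,\dd r\Big\|_q\le C2^{-k(N+1)}+o(1)(t-s),
\end{equation}
where $o(1)\to0$ as $k\to\infty$, uniformly in $s,t$. By Lemma \ref{lem:conj},
\[
\psi\circ\Theta^k_t\circ\Psi^k_{st}-\psi\circ\Theta^k_s=\int_s^t(\beta^k_r\cdot\nabla\psi)\circ\Theta^k_r\circ\Psi^k_{sr}\,\dd r.
\]
By \eqref{tail}, $\|\Theta^k_s-\Theta_s\|_q\lesssim2^{-k(N+1)}$. In the two integrals, replace $\beta^k$ and $\beta$ by $\beta^j$ for a fixed $j\le k$. This costs $C2^{-j(N+1-p)}(t-s)$. Now $\beta^j_r\cdot\nabla\psi$ is Lipschitz, and $|\Theta^k_r\circ\Psi^k_{sr}-\Theta_r|\lesssim2^{-k}$. Letting $k\to\infty$ and then $j\to\infty$ proves the claim.

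\emph{Step 3: from \eqref{gen} to \eqref{classical}.} Fix $\psi\in C^\infty_c$, and take $w$ and $\theta$ from \eqref{davie} for a large ball. We may assume $\theta\le(N+1)/p$. Let $\bar w(s,t)=t-s+w(s,t)$. For small $t-s$, choose $k$ with $2^{-(k+1)p}<\bar w(s,t)\le2^{-kp}$, and use \eqref{davie} with $\varphi=\psi\circ\Theta^k_t$.

By \eqref{high} and Lemma \ref{lem:euler}, both the remainder and the error made in replacing $\Gamma_{st}\varphi$ by $\varphi\circ\Psi^k_{st}$ are $O((1+k)\bar w^\theta)=o(\bar w)$. By \eqref{tail}, $\langle\rho_t,\varphi\rangle=\langle\tilde\rho_t,\psi\rangle+o(\bar w)$. Also $\varphi-\psi\circ\Theta_r\to0$ in $C^1_b$, uniformly in $r\in[s,t]$, as $t-s\to0$. With \eqref{expand} we obtain
\begin{align*}
\langle\tilde\rho_t-\tilde\rho_s,\psi\rangle={}&\int_s^t\langle\rho_s,(\beta_r\cdot\nabla\psi)\circ\Theta_r\rangle\,\dd r+\int_s^t\langle\tilde\rho_r,(\Theta_r)_*b_r\cdot\nabla\psi+(c_r\circ\Theta_r^{-1})\psi\rangle\,\dd r\\
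&+o(1)\Big(\bar w(s,t)+\int_s^t\big(\|b_r\|_{L^1(B_R)}+\|c_r\|_\infty\big)\,\dd r\Big).
\end{align*}
Sum over a partition and let the mesh tend to zero. The error terms vanish by superadditivity. In the first integral $\rho_s$ may be replaced by $\rho_r$, by weak-$*$ continuity and dominated convergence. This gives \eqref{classical} and proves c).

\emph{Step 4: trajectories.} Since $\Theta_t$ is bi-Lipschitz, $X$ has bounded compression if and only if $Y$ does. In that case, on $G_R$, the $L^\ell$ norm of $g(X_r)$ or $g(Y_r)$ is at most $C\|g\|_\ell$. All errors below are measured in $L^1(G_R)$. For a single path and $q=\infty$ they are measured pointwise, which is legitimate because the estimates we use then concern continuous functions.

Suppose $\dot Y=B(Y)$. In the notation of Step 1,
\[
\frac{\dd}{\dd r}P_r(Y_r)=DP_r(Y_r)(\beta_r-\beta^k_r)(Y_r)+DF_r(X_r)b_r(X_r).
\]
Integrating and using the estimates of Step 1 with $\varphi=\id$ gives the required bound on $X^\natural$.

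Conversely, assume that bound, and choose $\bar w$ and $k$ as in Step 3. By Lemma \ref{lem:euler},
\[
X_t=\Psi^k_{st}(X_s)+\int_s^tb_r(X_r)\,\dd r+o(\bar w).
\]
Apply $\Theta^k_t$, and use \eqref{tail}, \eqref{expand} and the uniform convergence of $D\Theta^k$ to the uniformly continuous $D\Theta$. This gives
\[
Y_t-Y_s=\int_s^t\big(\beta_r(\Theta_r(X_s))+D\Theta_r(X_r)b_r(X_r)\big)\,\dd r+o(\bar w)+\eta\int_s^t|b_r(X_r)|\,\dd r.
\]
Here $\eta$ is bounded, and along each trajectory it tends to zero with $t-s$, uniformly in $s$. Approximating $\beta$ by $\beta^j$ as in Step 2, we may replace $\Theta_r(X_s)$ by $Y_r$ at a cost $o(t-s)$. Summing over partitions and using dominated convergence, we get $Y_t=Y_0+\int_0^tB_r(Y_r)\,\dd r$ almost everywhere, for each $t$. By continuity this holds for all $t$ along almost every trajectory.
\end{proof}

\section{Linear rough continuity and transport equations}\label{sec:lin}

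\begin{proof}[Proof of Theorem \ref{thm:linear}]
We first check that $B=\beta+\Theta_*b$ satisfies \eqref{hypb}.

By Theorem \ref{thm:normal}, $\beta\in L^\infty_tW^{1,1}_\loc$. For $C>\sup_t\|\beta_t\|_1$, the set $\{|\beta_t|>C\}$ has measure less than $1$, so $\beta\in L^\infty_tL^1_x+L^\infty_tL^\infty_x$. The growth condition for $\Theta_*b$ follows from the one for $b$, since $\Theta_t$ is bi-Lipschitz and $\Theta_t-\id$ is bounded. By \eqref{high},
\[
|D(D\Theta^k_t\,b_t)|(B_R)\lesssim_R|Db_t|(B_R)+\|b_t\|_{L^{q_1'}(B_R)}.
\]
By lower semicontinuity the same bound holds for $D\Theta_t\,b_t$. Bi-Lipschitz changes of variables preserve $BV_\loc$, so $B\in L^1_tBV_\loc$.

In case (A), $\Theta_t$ preserves $\Leb$ and $\nabla\cdot B=(\nabla\cdot b)\circ\Theta^{-1}$. In case (B), $\beta_t$ and $D\Theta_t$ are uniformly Lipschitz, and
\[
\nabla\cdot B=\nabla\cdot\beta+\big(\nabla\cdot b+b\cdot\nabla\log|\det D\Theta|\big)\circ\Theta^{-1}\in L^1_tL^\infty_x.
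\]

Thus (F3) applies to $B$, and Theorem \ref{thm:normal} c), d) give i) and ii), with $X_t=\Theta_t^{-1}\circ Y_t$. Continuity in $L^\ell$ is preserved because $\rho_t=(\tilde\rho_t\circ\Theta_t)|\det D\Theta_t|$.

In case (A) with $c=\nabla\cdot b$, equation \eqref{classical} is the transport equation of $B$ for $f\circ\Theta^{-1}$. So well-posedness, representation and renormalization in iii) follow from (F3). The two representation formulas give $\rho_tf_t=(X_t)_\sharp(\rho_0f_0)$, which yields the product and duality formulas.

For iv), the time changes $\sigma_n$ of Remark \ref{rem:time} converge uniformly to $\sigma$, and the resulting H\"older norms are bounded. Hence $\rho^n$ is bounded in $L^1\cap L^\infty$, by \eqref{compress}. It satisfies \eqref{davie} with $\theta=(N+1)/p$ and the control
\[
C\Big(\sigma_n(t)-\sigma_n(s)+\int_s^t\|b_r\|_{L^{q_1'}(B_{R+C})}\,\dd r\Big),
\]
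with $C$ independent of $n$. By Ascoli--Arzel\`a, every subsequence has a further subsequence converging weakly-$*$ at all times. The limit satisfies \eqref{davie}, so it equals $\rho$. Finally, for a Lipschitz path the terms of $\Gamma_{st}$ with $|I|\ge2$ are $O(|t-s|^2)$. Summing \eqref{davie} over partitions then gives the distributional formulation, whose solution is unique by (F3).
\end{proof}

\section{Nonlinear rough continuity equations}\label{sec:nonlin}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Let $\bar h(\delta)=h(\delta)+\delta$ under the first hypothesis, and $\bar h=h+h_0$ under the second. In both cases $\bar h$ is Osgood; in the first, use that $h(\delta)\gtrsim\delta$ near zero. By Theorem \ref{thm:normal} with $q=\infty$, if $b$ is as in i), then $B=\beta+\Theta_*b$ satisfies the hypotheses of (F4) with $\bar h$ and $C(1+g)$. Theorem \ref{thm:normal} d) now gives i).

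For ii), assume $\rho_0\ne0$. Let $\mu=|\rho_0|/\|\rho_0\|_{L^1}$ and $C_0=e^{C_K\|\rho_0\|_{L^1}}\|\mu\|_\infty$. Let $\mathcal S$ be the set of measurable maps $Y_t(x)$ such that $(Y_t)_\sharp\mu\le C_0\Leb$ and $|Y_t-\id|\le C_1$ $\mu$-a.e., for all $t$. For $Y\in\mathcal S$ put
\[
X_t=\Theta_t^{-1}\circ Y_t,\qquad\rho_t=(X_t)_\sharp\rho_0,\qquad u=K\circledast\rho,\qquad B=\beta+\Theta_*u.
\]
Then $\|\rho_t\|_{L^1}\le\|\rho_0\|_{L^1}$ and $\|\rho_t\|_\infty\le C_0\|\rho_0\|_{L^1}$. So $B$ has modulus $C\bar h$, satisfies $|\nabla\cdot B|\le C_K\|\rho_0\|_{L^1}$, and is bounded by a constant that does not involve $C_1$. We take $C_1$ to be this constant. By \eqref{compress}, the flow $\hat Y$ of $B$ belongs to $\mathcal S$.

By Theorem \ref{thm:normal} c) and (F4), a fixed point of $Y\mapsto\hat Y$, up to $\mu$-null sets, gives a solution. Conversely, any solution is a pushforward of $\rho_0$ by (F4). It therefore satisfies $\|\rho_t\|_{L^1}\le\|\rho_0\|_{L^1}$, and comes from a fixed point.

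Set $d_t(Y,Y')=\int|Y_t-Y'_t|\,\dd\mu$. Let $\nu_t=(\Theta_t^{-1}\circ\hat Y'_t)_\sharp\mu$, a density bounded in $L^1\cap L^\infty$. By \eqref{hypK} and Jensen's inequality,
\[
\int|u_t-u'_t|\,\dd\nu_t\le\iint|K_t(x,X_t(y))-K_t(x,X'_t(y))|\,\nu_t(\dd x)\,|\rho_0(y)|\,\dd y\lesssim\bar h(d_t(Y,Y')).
\]
Splitting $B(\hat Y)-B'(\hat Y')=[B(\hat Y)-B(\hat Y')]+(B-B')(\hat Y')$, we obtain
\begin{equation}\label{osg}
d_t(\hat Y,\hat Y')\lesssim\int_0^t\big(\bar h(d_r(\hat Y,\hat Y'))+\bar h(d_r(Y,Y'))\big)\,\dd r.
\end{equation}
Osgood's lemma gives uniqueness. For existence, let $Y^0=\id$ and $Y^{n+1}=\widehat{Y^n}$. By \eqref{osg} and Fatou's lemma, the bounded function $D_t=\limsup_{n,n'\to\infty}\sup_{r\le t}d_r(Y^n,Y^{n'})$ satisfies $D_t\lesssim\int_0^t\bar h(D_r)\,\dd r$, so it vanishes. Thus $Y^n$ converges to some $Y\in\mathcal S$. Applying \eqref{osg} to $(Y,Y^n)$ and letting $n\to\infty$ shows that $\hat Y=Y$.

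For \eqref{Euler}, $h=h_0$ and $B$ is divergence free. Hence $\omega_t=\omega_0\circ X_t^{-1}$ with $X_t$ measure preserving, and the norms are conserved. Consider a sequence of solutions bounded in $L^1\cap L^\infty$. The corresponding fields $B$ are uniformly bounded, so by \eqref{classical} a subsequence converges weakly in every $L^\ell$, $1<\ell<\infty$, at all times. The Biot--Savart kernel lies in $L^{3/2}+L^3$, so the velocities converge pointwise and boundedly. Therefore the limit is a solution. By uniqueness, $\omega_0\mapsto\omega_t$ is weakly continuous. It is strongly continuous because the $L^2$ norm is conserved.
\end{proof}

\section{Non-uniqueness below the threshold}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. We treat \eqref{Euler}; for the linear equation, set $u=0$ throughout. Let $N_0=\lceil p\rceil-1\ge1$ and $M=N_0+1$. Increasing $\gamma$ if necessary, fix
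\[
N_0<\gamma<\gamma_1<p_0<p.
\]

It suffices to construct a weakly geometric $p_0$-rough path and two solutions relative to the exponent $p_0$. Indeed, such a path extends to a geometric $p$-rough path \cite[Chapters 8 and 9]{FV}. If $p\notin\mathbb N$, the two notions of solution coincide. If $p\in\mathbb N$, passing to $p$ enlarges $[\varphi]$ and adds to $\Gamma_{st}$ only terms with $|I|=p$. These are $O(w^{p/p_0}[\varphi])$ for a control $w$, so they belong to the remainder.

\subsection{The fields and the path}

Let $\sq(x)=\operatorname{sign}\sin(2\pi x)$, and let $\sq_k$ be its mollification at scale $k^{-2}$. Thus $\sq_k(x+1/2)=-\sq_k(x)$, $\|\sq_k^{(n)}\|_\infty\lesssim k^{2n}$, and $\sq_k=\sq$ outside the $k^{-2}$-neighbourhood of $\frac12\mathbb Z$. Put $n_k=2^{k^2}$ and
\[
\phi(x)=\sum_{k\ge3}n_k^{-\gamma_1}\sq_k(n_kx),\qquad\xi_1=e_1,\quad\xi_2=e_2,\quad\xi_3=\phi(y_2)e_1,\quad\xi_4=\phi(y_1)e_2.
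\]
These fields are divergence free. They belong to $C^\gamma_b$, because $\sum_kn_k^{\gamma-\gamma_1}k^{2\gamma}<\infty$.

Let $\delta_k=1/(2n_{k+1})$ and $\Delta g=g(\cdot+\delta_k)-g$. The operator $\Delta^M$ annihilates the terms of $\phi$ with index larger than $k+1$, and multiplies the term with index $k+1$ by $(-2)^M$. The term with index $j\le k$ contributes $O(n_j^{-\gamma_1}(j^2n_j/n_{k+1})^M)$. Since $M>\gamma_1$ and $n_k/n_{k+1}=2^{-2k-1}$,
\begin{equation}\label{diff}
\Delta^M\phi=(-2)^Mn_{k+1}^{-\gamma_1}\big(\sq_{k+1}(n_{k+1}\cdot)+O(k^{-2})\big).
\end{equation}
Put $J_k=\lceil n_{k+1}^{1+\gamma_1}/n_k\rceil$, and define $\eta_k$ by $J_k\eta_k(-2)^Mn_{k+1}^{-\gamma_1}=1/(4n_k)$. Then $|\eta_k|\le\delta_k$.

Write $z_k=y_1$ for odd $k$ and $z_k=y_2$ for even $k$. Let $k$ be odd. In $\R^4$, let $\ell_0$ be the segment with increment $\eta_ke_3$, and $\ell_*$ the segment with increment $\delta_ke_2$. Define by concatenation
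\[
\ell_{i+1}=\ell_*\,\ell_i\,\ell_*^{-1}\,\ell_i^{-1},
\]
where the inverse denotes the reversed path. For even $k$, use $e_4$ and $e_1$ instead. By induction, the flow of $\xi$ along $\ell_i$ is the shear $z_k\mapsto z_k+\eta_k\Delta^i\phi(z_{k+1})$. The loop $\ell_M$ has length $O(\delta_k)$. It is a commutator of $M+1$ paths, so its signature is trivial in the free nilpotent group of step $N_0$.

Fix a large $k_0$ and times $T=t_{k_0}>t_{k_0+1}>\cdots\to0$, to be chosen below. On $[t_{k+1},t_k]$, let $Z$ run $J_k$ times through the loop $\ell_M$ at constant speed. Let $\bZ_t$ be the step-$N_0$ signature of the part of the current loop completed by time $t$, and let $\bZ_0$ be the identity. Since $\bZ$ returns to the identity after each loop, it is continuous, and
\[
\|\bZ\|_{p_0\text{-}\mathrm{var}}^{p_0}\lesssim\sum_kJ_k\delta_k^{p_0}\lesssim\sum_k2^{2k}n_{k+1}^{\gamma_1-p_0}<\infty.
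\]
So $\bZ$ is a weakly geometric $p_0$-rough path.

\subsection{A solution that mixes as $t\to0$}

Let $Q=[0,1]^2$ and
\[
E_k=\mathbf 1_Q\prod_{k_0\le j<k}\sq(n_jz_j+1/4),\qquad g_k=E_k\,\sq(n_kz_k).
\]
The function $E_k$ is constant on the squares of the grid of mesh $1/(4n_{k-1})$. Hence $g_k$ has mean zero on the squares of mesh $1/n_k$. So $g_k\rightharpoonup0$, while $\|g_k\|_{L^1}=1$.

On each $[t_k,T]$, the velocity $\xi\dot Z$ is bounded, Lipschitz in space and divergence free. The fixed point argument of Section \ref{sec:nonlin}, with $\Theta=\id$ and $\beta=\xi\dot Z$, therefore solves \eqref{Euler} there in the distributional sense, forward or backward in time. Let $\omega$ be the backward solution on $(0,T]$ with $\omega_T=g_{k_0}$. Its $L^1$ and $L^\infty$ norms equal $1$, so $|u|$ is bounded by an absolute constant. Moreover $\omega_{t_{k+1}}=\omega_{t_k}\circ S_k$, where $S_k$ is the measure preserving flow of $u+\xi\dot Z$ from $t_{k+1}$ to $t_k$.

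The length $L_k$ of $Z$ on $[t_{k+1},t_k]$ does not depend on the choice of the times. By Gr\"onwall's lemma, $S_k$ differs from the flow without $u$ by at most $C(t_k-t_{k+1})e^{CL_k}$. We choose the times so that this is at most $k^{-2}/n_k$. Let $\bar S_k$ be the shear
\[
z_k\mapsto z_k+\frac{\sq(n_{k+1}z_{k+1})}{4n_k}.
\]
By \eqref{diff}, $|S_k-\bar S_k|\lesssim1/n_k$ everywhere, and $|S_k-\bar S_k|\lesssim k^{-2}/n_k$ outside a union of strips of density $O(k^{-2})$. As $g_k$ is constant on the squares of mesh $1/(4n_k)$, it follows that
\[
\|g_k\circ S_k-g_k\circ\bar S_k\|_{L^1}\lesssim k^{-2}.
\]
The identity $\sq(x-1/4)=-\sq(x+1/4)$ gives
\[
g_k\circ\bar S_k=(E_k\circ\bar S_k)\,\sq(n_kz_k+1/4)\,\sq(n_{k+1}z_{k+1}).
\]
This equals $g_{k+1}$ wherever $E_k\circ\bar S_k=E_k$, which fails only on a set of measure $O(n_{k-1}/n_k)$. Therefore $\|g_k\circ S_k-g_{k+1}\|_{L^1}\lesssim k^{-2}$. For $k_0$ large enough, summing gives
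\begin{equation}\label{mix}
\|\omega_{t_k}-g_k\|_{L^1}\le\tfrac12\qquad\text{for all }k\ge k_0.
\end{equation}

\subsection{Two solutions}

Every bounded distributional solution on $[t_k,T]$ with bounded $u$ satisfies \eqref{davie} there, with $q=\infty$ and $\theta=2$. To see this, test the equation with $\varphi$ and substitute repeatedly the equations for the test functions $V_I\varphi\in C^1_c$, $|I|\le N_0$. Since $Z$ is Lipschitz on $[t_k,T]$, the remainder is $O(|t-s|^2[\varphi])$.

Relative to the exponent $p_0$, we have $\xi\in\cX^{N_0}_q$ for every $q$, with $a_k=1$. After the time change of Remark \ref{rem:time}, Theorem \ref{thm:normal} c) shows that $\tilde\omega=\omega\circ\Theta^{-1}$ solves \eqref{classical} at positive times, with $c=0$ and a bounded velocity. So the support of $\tilde\omega$ stays bounded, and $\tilde\omega$ extends weakly-$*$ continuously to time zero, with some value $\omega_0$. By the converse implication in the same theorem, $\omega$ solves \eqref{Euler} on $[0,T]$ in the sense of Definition \ref{def:sol}, for every $q$. By \eqref{mix} and $g_k\rightharpoonup0$,
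\[
\|\omega_0\|_{L^1}\le\tfrac12.
\]

Now let $\omega^k$ be the forward solution on $[t_k,T]$ with $\omega^k_{t_k}=\omega_0$. The functions $\omega^k\circ\Theta^{-1}$ solve \eqref{classical} with uniformly bounded velocities, and $\omega_0\circ\Theta_{t_k}^{-1}\to\omega_0$ in $L^1$. The compactness argument at the end of Section \ref{sec:nonlin} gives a weak limit which solves the transformed equation with datum $\omega_0$. By Theorem \ref{thm:normal} c), it corresponds to a solution $\omega'$ of \eqref{Euler} on $[0,T]$. Finally,
\[
\|\omega'_T\|_{L^1}\le\|\omega_0\|_{L^1}\le\tfrac12<1=\|\omega_T\|_{L^1},
\]
so $\omega'\neq\omega$. This proves Theorem \ref{thm:sharp}. \qed

\begin{thebibliography}{99}
\bibitem{Aiz} M. Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture, Ann. of Math. 107 (1978), 287--296.
\bibitem{Amb} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, Invent. Math. 158 (2004), 227--260.
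\bibitem{AB} L. Ambrosio, P. Bernard, Uniqueness of signed measures solving the continuity equation for Osgood vector fields, Rend. Lincei Mat. Appl. 19 (2008), 237--245.
\bibitem{AC} L. Ambrosio, G. Crippa, Continuity equations and ODE flows with non-smooth velocity, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191--1244.
\bibitem{AM} D. G. Andrews, M. E. McIntyre, An exact theory of nonlinear waves on a Lagrangian-mean flow, J. Fluid Mech. 89 (1978), 609--646.
\bibitem{BG} I. Bailleul, M. Gubinelli, Unbounded rough drivers, Ann. Fac. Sci. Toulouse Math. 26 (2017), 795--830.
\bibitem{BDFT} C. Bellingeri, A. Djurdjevac, P. K. Friz, N. Tapia, Transport and continuity equations with (very) rough noise, arXiv:2002.10432.
\bibitem{Davie} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, Appl. Math. Res. Express (2008), arXiv:0710.0772.
\bibitem{Dep} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan, C. R. Math. Acad. Sci. Paris 337 (2003), 249--252.
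\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 99--125.
\bibitem{FLT} S. Fang, D. Luo, A. Thalmaier, Stochastic differential equations with coefficients in Sobolev spaces, arXiv:1001.3007.
\bibitem{FV} P. K. Friz, N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.
\bibitem{GLN} L. Galeati, J.-M. Leahy, T. Nilssen, On the well-posedness of (nonlinear) rough continuity equations, arXiv:2502.04982.
\bibitem{Holm} D. D. Holm, Variational principles for stochastic fluid dynamics, Proc. R. Soc. A 471 (2015), 20140963.
\bibitem{MP} C. Marchioro, M. Pulvirenti, \emph{Mathematical theory of incompressible nonviscous fluids}, Springer, 1994.
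\bibitem{NV} T. Nilssen, J. P. Vean, Higher order unbounded rough drivers, arXiv:2609.05353.
\bibitem{RS} S. Riedel, M. Scheutzow, Rough differential equations with unbounded drift term, arXiv:1605.05604.
\bibitem{RT} L. Roveri, F. Triggiano, Well-posedness of rough 2D Euler equation with bounded vorticity, arXiv:2410.24040.
\bibitem{Suss} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, Ann. Probab. 6 (1978), 19--41.
\bibitem{Yud} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963), 1407--1456.
\end{thebibliography}
\end{document}
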